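\documentclass[12pt, reqno, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\bD}{\overline\Delta}
\newcommand{\tf}{\tilde f}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
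\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Rigidity of Siegel Polynomials beyond Bounded Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drach and Yang proved that non-renormalizable polynomials with a Siegel disk of bounded type are rigid. We treat almost every rotation number, namely those whose partial quotients satisfy $\log a_n=O(\sqrt n)$, in the case where the Siegel boundary carries just one critical point, counted with multiplicity. The degree is arbitrary, and the other critical orbits may be recurrent and may accumulate on the Siegel disk. For non-renormalizable polynomials of this kind we show that:
\begin{enumerate}
\item[(A)] the Julia set is locally connected;
\item[(B)] it carries no invariant line field;
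\item[(C)] the combinatorics determines the map up to affine conjugacy.
\end{enumerate}
The main step is a quasiconformal comparison of the dynamics near the Siegel disk with that of the quadratic polynomial.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The rigidity problem asks when a polynomial can be recovered from its combinatorics. Yoccoz solved it for non-renormalizable quadratic polynomials whose cycles are all repelling, by showing that their puzzle pieces shrink to points \cite{H}. His theorem was carried over to every degree by Kahn--Lyubich \cite{KL}, Avila--Kahn--Lyubich--Shen \cite{AKLS} and Kozlovski--van Strien \cite{KvS}, the last work building on \cite{KSS}. These results exclude indifferent cycles.

Suppose now that a polynomial $f$ of degree $d\ge2$ has a Siegel disk $\Delta_f$ centered at $0$, with $f'(0)=e^{2\pi i\theta}$ and $\theta=[a_1,a_2,\dots]$. When the $a_n$ are bounded, much is known. The boundary $\partial\Delta_f$ is a quasicircle through a critical point, by work of Douady, Ghys, Herman, \'Swi\c atek, Zakeri, Shishikura and G.~Zhang; see \cite{Za,Zh1}. Local connectivity of the Julia set $J_f$ was proved by Petersen \cite{Pe1} for $d=2$, by Wang--Yang--Zhang--Zhang \cite{WYZZ} under restrictions on the critical orbits, and by J.~Yang \cite{Y} at the points of $\partial\Delta_f$. After the cubic case was settled in \cite{YZh}, Drach and Yang \cite{DY} obtained local connectivity, absence of invariant line fields and combinatorial rigidity for all \emph{atomic} (that is, non-renormalizable) Siegel polynomials of bounded type.

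Numbers of bounded type form a null set. The aim of this paper is to prove rigidity for rotation numbers in the class
\[
\cE=\{\theta:\ \log a_n=O(\sqrt n)\},
\]
which has full measure. For $\theta\in\cE$, Petersen and Zakeri \cite{PZ} showed that the quadratic Julia set is locally connected and has zero area. G.~Zhang \cite{Zh2} showed that in any degree $\partial\Delta_f$ is a Jordan curve through a critical point. There are now also a priori bounds for all rotation numbers, for quadratic polynomials \cite{DL} (see further \cite{DLim,DLL}) and for limits of polynomials having all critical points on the Siegel boundary \cite{DLZ}. To our knowledge, however, no theorem of Yoccoz type has been proved for non-renormalizable polynomials with a Siegel disk of unbounded type and unrestricted free critical orbits.

Two things go wrong when the $a_n$ are unbounded. The curve $\partial\Delta_f$ is no longer a quasicircle \cite{Pe2}, and there is no quasiconformal Blaschke model. The first property underlies the area estimate in \cite{DY}. The second underlies the shrinking of puzzle pieces at $\partial\Delta_f$ in \cite{Y} and the quasiconformal maps between puzzle pieces in \cite{DY}. We compare $f$ with the quadratic polynomial instead. Although neither Siegel disk is a quasidisk, the two will turn out to be quasiconformally equivalent to each other, together with the nearby dynamics.

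Call $\Delta_f$ \emph{simple} if $\partial\Delta_f$ contains exactly one critical point, counted with multiplicity. Call $f$ \emph{weakly atomic} if $J_f$ is connected and no iterate of $f$ has a polynomial-like restriction \cite{DH} whose filled Julia set is connected, contains a critical point of $f$, and is disjoint from $\bD_f$. Atomic polynomials in the sense of \cite{DY} are weakly atomic.

\begin{mainthm}
Let $\theta\in\cE$, and let $f$ be a weakly atomic polynomial of degree $d\ge2$ with a simple Siegel disk of rotation number $\theta$. Then:
\begin{enumerate}[\rm (A)]
\item the diameters of the puzzle pieces of $f$ tend to zero uniformly with the depth, and $J_f$ is locally connected;
\item $J_f$ supports no invariant line field;
\item every polynomial $\tf$ of the same kind that is combinatorially equivalent to $f$ is affinely conjugate to $f$.
\end{enumerate}
\end{mainthm}

The puzzle is built in Section~\ref{sec:puzzle}. Combinatorial equivalence means that the puzzles of each finite depth match, conformally on the Siegel disk (Definition~\ref{def:comb}). For bounded type, it is implied by the notion used in \cite[Section 8]{DY}.

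\begin{rem}
For fixed $\theta$ and $d$, having a simple Siegel disk is an open condition. It holds for $e^{2\pi i\theta}z(1+z)^{d-1}$, and it does not restrict recurrence. For example, when $d=3$, Theorem~\ref{thm:conn} joins this map to maps whose free critical point escapes, so that point is active somewhere along the way. At a generic active parameter its orbit is dense in $J_f$, and such a map is weakly atomic.
\end{rem}

\begin{rem}
Together with \cite{DY}, the Main Theorem covers all atomic polynomials with $\theta\in\cE$, except when $\theta$ is of unbounded type and $\partial\Delta_f$ contains several critical points or a multiple one. We do not settle that case. Our proof does not use the results of \cite{Y} or \cite{DY}. It does use one theorem from each of the preprints \cite{Zh2} and \cite{DL}; both are stated in Section~\ref{sec:prelim}.
\end{rem}

\subsection{Outline of the proof}
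Steps (1)--(3) replace the bounded-type theory. Steps (4) and (5) follow the general scheme of \cite{KvS,CDKvS,DY}.
\begin{enumerate}
\item \emph{Parameter space.} The polynomials with a simple Siegel disk form a connected set, over which $\bD_f$ moves holomorphically (Section~\ref{sec:conn}).
\item \emph{Local model.} Orbits that remain near $\bD_f$ move holomorphically as well. This transfers information from the quadratic polynomial to $f$ (Section~\ref{sec:local}).
\item \emph{Puzzle.} A closed set of external rays lands uniformly on $\partial\Delta_f$. The wakes between these rays form a countable Markov partition (Section~\ref{sec:puzzle}).
\item \emph{Free critical points.} These are absorbed into a complex box mapping, which gives (A) and (B) (Sections~\ref{sec:extract} and~\ref{sec:AB}).
\item \emph{Conjugacy.} Combinatorial equivalence is promoted to a topological, then a quasiconformal, then an affine conjugacy (Section~\ref{sec:C}).
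\end{enumerate}

\section{Some preliminaries}\label{sec:prelim}

Fix $\theta\in\cE$ and put $\lambda=e^{2\pi i\theta}$. Unless another rotation number is named, all polynomials have degree at least $2$ and satisfy $f(0)=0$, $f'(0)=\lambda$. The quadratic one is
\[
Q(z)=\lambda z(1-z/2),
\]
with critical point $1$. We write $K_f$ for the filled Julia set, and we drop the subscript $f$ when possible. If $\Delta$ is simple, $c$ denotes the critical point on $\partial\Delta$, $v=f(c)$, and $c_{-k}\in\partial\Delta$ is the point with $f^k(c_{-k})=c$. In that case $\psi_f\colon\overline\D\to\bD$ is the linearizing map with $\psi_f(1)=c$.

\subsection{Known results on Siegel disks}

\begin{thm}[Petersen--Zakeri \cite{PZ}]\label{thm:PZ}
The Julia set $J_Q$ is locally connected and has zero area.\qed
\end{thm}

\begin{thm}[G.~Zhang {\cite[Reduced Main Theorem]{Zh2}}]\label{thm:Zh}
Given $d$ and $C$, there are positive functions $\eta_\pm$ on $(0,2]$, tending to $0$ at $0$, with the following property. Let $f$ have degree $d$ and a rotation number $\alpha$ of bounded type with $\log a_n(\alpha)\le C\sqrt n$ for all $n$, and let $1\in\partial\Delta_f$ be a critical point. If $0<s'\le|e^{2\pi ik\alpha}-e^{2\pi il\alpha}|\le s$, then
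\[
\eta_-(s')\le|f^k(1)-f^l(1)|\le\eta_+(s).
\]
\end{thm}

We need the following form of Zhang's continuity theorem, which allows the degree to drop.

\begin{cor}\label{cor:cont}
For each $d$ there is a compact family $\cK$ of embeddings $\overline\D\to\C$, conformal in $\D$ and fixing $0$ and $1$, with the following property. Every $f$ of degree at most $d$ has a critical point $\omega$ and a map $\psi\in\cK$ such that $\omega\psi$ conjugates $\zeta\mapsto\lambda\zeta$ to $f|_{\bD_f}$. Moreover, $\bD_f$ and $\partial\Delta_f$ depend continuously on such $f$.
\end{cor}

\begin{proof}
Let $\cK$ be the closure of the set of linearizing maps, normalized by $\psi(1)=1$, of the polynomials in Theorem~\ref{thm:Zh} of degree at most $d$. It is compact by the upper bound, and it consists of embeddings by the lower bound. Suppose that $f_n\to f$ and that $\omega_n\psi_n$ linearizes $f_n$, with $\omega_n$ critical and $\psi_n\in\cK$. The $\omega_n$ are bounded, because $f_n$ is injective on a disk about $0$ of radius comparable to $|\omega_n|$. Any limit $\omega\psi$ linearizes $f$, and its image is all of $\bD_f$ since $\omega$ is critical. Apply this first to approximations of $f$ with rotation numbers $[a_1,\dots,a_n,1,1,\dots]$, and then to approximations with rotation number $\theta$.
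\end{proof}

Let $q_m$ be the denominators of the convergents of the rotation number. A \emph{level-$m$ interval} is an arc of $\partial\Delta$ with endpoints $x$ and $f^{q_m}(x)$, the shorter one in the linearizing coordinate.

\begin{thm}[Dudko--Lyubich {\cite[Theorem 1.1]{DL}}]\label{thm:DL}
Let $I$ be a level-$m$ interval of a quadratic Siegel disk of bounded type, and let $3I$ be its union with the two adjacent level-$m$ intervals. The curves joining $I$ to $\partial\Delta\setminus3I$ outside $\Delta$ have extremal width bounded by an absolute constant.\qed
\end{thm}

Say that $f$ has \emph{real bounds} if, for all large $m$, adjacent level-$m$ intervals have comparable harmonic measures in $\widehat\C\setminus\bD$, with a constant independent of $m$. The polynomial $Q$ has real bounds. Indeed, the linearizing maps of its bounded-type approximations converge uniformly. By Rad\'o's theorem so do the exterior Riemann maps, and Theorem~\ref{thm:DL} passes to the limit for each large $m$.

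\subsection{Quasiconformal tools}
We use three standard facts.
\begin{enumerate}[(Q1)]
\item A holomorphic motion of a subset of $\C$ over a disk extends to a holomorphic motion $H_t$ of $\C$ \cite{Sl}. The dilatation of $H_t$ is bounded in terms of $t$ alone. If $H_t$ fixes $0$ and $1$, the velocity $V_t=(\partial_tH_t)\circ H_t^{-1}$ has bounded $\db$-derivative and has modulus of continuity $O(r\log(1/r))$ on bounded sets, locally uniformly in $t$.
\item Suppose a homeomorphism of $\C$ agrees on a closed set $E$ with a quasiconformal homeomorphism $h$ of $\C$, and is quasiconformal off $E$. Then it is quasiconformal, and its dilatation equals that of $h$ almost everywhere on $E$ (Rickman's lemma; see \cite{DH}).
\item Let $\tau$ be an orientation-preserving homeomorphism between the prime end closures of two disks, or of two annuli of finite modulus. Suppose that near each prime end $\tau$ has the boundary values of some quasiconformal map. Then its boundary values are quasisymmetric, and $\tau$ is isotopic to a quasiconformal map relative to the boundary and to any given finite set.
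\end{enumerate}

\section{Background on complex box mappings}

We follow \cite{CDKvS}; a summary is in \cite[Section 3]{DY}. A \emph{complex box mapping} is a holomorphic map $F\colon\U\to\V$, where $\U\subset\V$, with finitely many critical points and the following properties.
\begin{itemize}
\item $\V$ is a finite union of Jordan domains with disjoint closures.
\item $F$ maps each component of $\U$ properly onto a component of $\V$.
\item A component $V$ of $\V$ either is a component of $\U$, or meets $\U$ in Jordan domains whose closures are disjoint and lie in $V$.
\item No component of $\U$ stays in $\U$ under all iterates.
\end{itemize}
Its \emph{puzzle pieces} are the components of the sets $F^{-n}(\V)$, and $K_F=\bigcap_nF^{-n}(\V)$. It is \emph{non-renormalizable} if no infinite nest of pieces around a critical point is periodic. It is \emph{dynamically natural} if:
\begin{enumerate}[(N1)]
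\item the points of $K_F$ whose orbits avoid some union of pieces covering $\Crit(F)$ form a set of zero area;
\item every orbit in $K_F$ visits, infinitely often, components $U$ of $\U$ for which the modulus of $V\setminus\overline U$ is bounded below, where $V\supset U$ is the component of $\V$.
\end{enumerate}

\begin{thm}[\cite{KvS}, {\cite[Theorem 6.1]{CDKvS}}]\label{thm:box}
Let $F$ be a non-renormalizable dynamically natural box mapping.
\begin{enumerate}[\rm (i)]
\item Each point of $K_F$ lies in arbitrarily small puzzle pieces.
\item If every piece contains an open set disjoint from $K_F$, then $K_F$ supports no invariant line field.
\item Let $\tilde F$ be another such mapping, conjugate to $F$ by an orientation-preserving homeomorphism $\tau$ of $\C$. Suppose that some quasiconformal homeomorphism $H$ of $\C$ agrees with $\tau$ on $\overline\V\setminus\U$ and on $\Crit(F)$. Then some quasiconformal conjugacy from $F$ to $\tilde F$ agrees with $\tau$ on $\V\setminus\U$.\qed
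\end{enumerate}
\end{thm}

In the sources, (iii) assumes combinatorial equivalence with respect to $H$. That notion is defined by lifting curves in $\overline\V\setminus\U$. There $H=\tau$, so it follows from our hypothesis.

\section{Deforming to the quadratic polynomial}\label{sec:conn}

For $w\in\C^{d-2}$ put
\[
f_w(z)=\lambda\int_0^z(1-u)\prod_{j=1}^{d-2}(1-w_ju)\,du,\qquad \omega_j=1/w_j\in\widehat\C,
\]
and let $\cW=\{w:\omega_j\notin\bD_{f_w}\text{ for all }j\}$. Up to linear conjugacy, $\cW$ consists of all polynomials of degree at most $d$ with a simple Siegel disk. It contains $f_0=Q$.

By Corollary~\ref{cor:cont}, $\cW$ is open, and for $w\in\overline\cW$ the map $f_w$ is linearized by some $\psi_w\in\cK$. Hence there is $M$ with $\{|z|<1/M\}\subset\Delta_{f_w}\subset\{|z|<M\}$ on $\overline\cW$. In particular, $\cW$ is bounded. Since $\psi_w(\lambda^n)=f_w^n(1)$ and $\cK$ is equicontinuous, $\psi_w(\zeta)$ is holomorphic in $w\in\cW$ for every $\zeta\in\overline\D$.

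The use of the maximum principle on algebraic curves in the next proof is inspired by \cite{Zh2}; see also \cite{BCR}.

\begin{thm}[Connectedness]\label{thm:conn}
The set $\cW$ is connected.
\end{thm}

\begin{proof}
The case $d=2$ is trivial. By induction on $d$, it suffices to show that each component $\cW_0$ meets a hyperplane $\{w_j=0\}$. Suppose it does not.

Let $E(w)$ be the set of $j$ for which the orbit of $\omega_j$ is not contained in $\{|z|\le M\}$. Choose $w^*\in\cW_0$ with $\#E(w^*)$ maximal. Put $E'=E(w^*)$ if this set omits some index, and $E'=\{2,\dots,d-2\}$ otherwise. For $j\in E'$ choose $n_j$ so that $R_j=f_{w^*}^{n_j}(\omega_j)$ satisfies $|R_j|>M$.

There are at most $d-3$ equations $f_w^{n_j}(\omega_j)=R_j$, so they hold along some irreducible algebraic curve in $\C^{d-2}$ through $w^*$. In its normalization, let $Y$ be a component of the preimage of $\cW_0$ containing a point over $w^*$. It is relatively compact. At each point of $\partial Y$ some $\omega_j$ lies on $\partial\Delta_{f_w}$, and the equations force $j\notin E'$.

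For $j\notin E'$ we have $|f_w^n(\omega_j)|\le M$ on $Y$ for all $n$. If $E'=E(w^*)$, this follows from maximality. Otherwise $j=1$ and $\omega_1\in\partial\Delta_{f_w}$ on all of $\partial Y$, so it follows from the maximum principle.

Choose $j\notin E'$ so that $S=\{w\in\partial Y:\omega_j\in\partial\Delta_{f_w}\}$ has positive harmonic measure in $Y$. The functions $u_n=f_w^n(\omega_j)$ are holomorphic and uniformly bounded on $Y$, and they are continuous at the points of $S$. On $S$ we have $u_n=\psi_w(\lambda^n\zeta_w)$ with $|\zeta_w|=1$. Therefore, uniformly on $S$,
\[
u_n-u_l\to0\ \text{ as }|\lambda^n-\lambda^l|\to0,
\qquad
\frac1N\sum_{n<N}\lambda^{kn}u_n\to0\ \text{ for each }k\ge0.
\]
By the two-constants theorem, both limits hold at $w^*$.

The first limit gives $u_n(w^*)=\varphi(\lambda^n)$ for a continuous function $\varphi$ on $\partial\D$. The second shows that $\varphi$ extends holomorphically to $\D$ with $\varphi(0)=0$. Also $f_{w^*}(\varphi(\zeta))=\varphi(\lambda\zeta)$ and $\varphi(1)=\omega_j\neq0$. So $\varphi(\D)$ is a bounded invariant domain containing $0$, and it lies in the Siegel disk. Then $\omega_j\in\bD_{f_{w^*}}$, contrary to $w^*\in\cW$.
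\end{proof}

Apply (Q1) along a polygonal path in $\cW$. A quasiconformal map is quasisymmetric with respect to harmonic measure, so we obtain:

\begin{cor}\label{cor:qc}
If $f$ and $\tf$ have simple Siegel disks, then $\psi_{\tf}\circ\psi_f^{-1}$ extends to a quasiconformal homeomorphism of $\C$. The maps $f_w$ have real bounds, locally uniformly in $w\in\cW$.\qed
\end{cor}

\section{Dynamics near the Siegel boundary}\label{sec:local}

All Siegel disks in this section are simple. We write $z_j=f^j(z)$. For a neighborhood $O$ of $\bD_f$, let $K(O)$ be the set of points whose orbits stay in $O$.

Write $f\preceq\tf$ if there are a neighborhood $O$ and uniformly quasiconformal homeomorphisms $h_j$ of $\C$, $j\ge0$, such that
\begin{equation}\label{eq:h}
h_j=\psi_{\tf}\circ\psi_f^{-1}\ \text{ on }\bD_f,\qquad \tf\circ h_j=h_{j+1}\circ f\ \text{ on }K(O).
\end{equation}
The $h_j$ are equicontinuous. By shrinking $O$, we see that the relation is transitive.

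\begin{thm}[Quadratic local model]\label{thm:model}
We have $f\preceq Q$.
\end{thm}

By Theorem~\ref{thm:conn}, it is enough to take a holomorphic family $f_t$, $t\in\D$, in $\cW$ and to show that $f_s\preceq f_t$ for all $s,t$ near $0$. Let $H_t$ be a holomorphic motion of $\C$ extending that of $\bD$, with velocity $V=V_t$. We usually omit $t$. All constants below are uniform for $t$ near $0$.

\subsection{Pullbacks along orbits near the boundary}
Identify $\Omega=\C\setminus\bD$ conformally with $\HH/\Z$, with coordinate $\zeta=x+iy$ and with $c$ at $\zeta=0$. Put $y=0$ on $\bD$ and $O_\eta=\{y<\eta\}$. Norms $\|\cdot\|$ and balls $B(z,r)$ refer to the hyperbolic metric $|d\zeta|/y$. The map $f$ induces a homeomorphism $g$ of $\R/\Z$, which is an analytic diffeomorphism away from $0$.

\begin{lem}\label{lem:pull}
There is $\eta>0$ such that, whenever $z_0,\dots,z_n\in O_\eta\cap\Omega$, the branch of $f^{-n}$ sending $z_n$ to $z_0$ is univalent on $B(z_n,1)$ and maps it into $B(z_0,2)$.
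\end{lem}

The idea is that the expansion produced near $c$ (compare \cite{Pe1,WYZZ}) outweighs the errors made elsewhere. The same idea gives negative Schwarzian derivative for deep return maps in real dynamics \cite{dFdM,Ko}.

\begin{proof}
\emph{Step 1: one iterate.} Components of preimages of small connected sets are small, and $c$ is the only critical point near $\bD$. So there is $r_0>0$ with the following property. If $z$ is close to $\bD$ and $f(z)\in\Omega$ has coordinate $x'+iy'$, then the inverse branch sending $f(z)$ to $z$ is univalent on the half-disk of radius $r_0$ about $x'$. By reflection, if $J$ is a short open arc not containing $g(0)$, then $g^{-1}|_J$ extends univalently to a disk of radius $r_0$ slit along $\R\setminus J$.

Let $b\in\HH$ represent a point of $f^{-1}(\bD)$. The inverse branch maps the half-disk into $\HH\setminus\{b\}$. At $x'+iy'$, the metric of the half-disk is $1+O(y'^2)$ times that of $\HH$, and $y'\le d\cdot y$ by the maximum principle. At $\zeta$, the metric of $\HH\setminus\{b\}$ is $(\sinh\sigma)/\sigma$ times that of $\HH$, where $e^{-\sigma}=\tanh(\dist_\HH(\zeta,b)/2)$. The Schwarz lemma gives
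\begin{equation}\label{eq:step}
\log\|Df(z)\|\ge c_1e^{-2\dist_\HH(\zeta,b)}-C_1y^2 .
\end{equation}

\emph{Step 2: the gain.} Take $m$ large, put $q=q_m$, and let $T\ni0$ be the closed arc between $g^{-q}(0)$ and $g^q(0)$. Implied constants will not depend on $m$. The second local preimage of $\bD$ at $c$ contains an arc that leaves $0$ into $\HH$. This arc crosses the semicircle with diameter $T$ at some point $b$.

Let $e$ be an endpoint of $T$, and let $I$ be the level-$m$ interval attached to $T$ at $e$. Let $J$ be the interior of $3g(I)$; it does not contain $g(0)$. By the real bounds, $g(I)$ has bounded hyperbolic length in the slit disk over $J$. The image of that slit disk under $g^{-1}$ is simply connected and omits $b$. Koebe's theorem gives $|b-e|\gtrsim|I|\asymp|T|$. This holds for both endpoints, so $\operatorname{Im}b\asymp|T|$. Consequently,
\begin{equation}\label{eq:gain}
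\log\|Df(z)\|\ge(c_2|T|^{-2}-C_1)\,y^2\qquad\text{if }|\zeta|\le2|T|.
\end{equation}

\emph{Step 3: the loss.} For $x\in\R/\Z$ put $x_j=g^j(x)$, and let $k<q_{m+1}$ be the first time with $x_k\in T$. Let $J_j\ni x_j$ be the open arc between $g^{-q}(x_j)$ and $g^q(x_j)$. The arcs $J_0,\dots,J_k$ cover each point at most twice, and $0\notin J_j$ for $j<k$.

Let $\rho_j$ be the hyperbolic density at $x_j$ of the plane slit along $\R\setminus J_j$. The Schwarz lemma on the slit disk gives $\rho_j\le(1+C|J_{j+1}|)\,g'(x_j)\rho_{j+1}$. Now $\rho_j\gtrsim1/|J_j|$, while $\rho_k\lesssim1/|T|$ by the real bounds. Thus $1/Dg^{k-j}(x_j)\lesssim|J_j|/|T|$, and
\[
\sum_{j<k}\big(Dg^{k-j}(x_j)\big)^{-2}\le\eps_m|T|^{-2},
\]
where $\eps_m\to0$ because the lengths of level-$m$ intervals tend to zero.

\emph{Step 4: conclusion.} Let $z$ have coordinate $x+iy$ with $y$ small in terms of $m$. Then $|\zeta(z_k)|\le2|T|$ and $y(z_j)\le2y(z_k)/Dg^{k-j}(x_j)$ for $j<k$. If $z_{k+1}\in\Omega$, then \eqref{eq:step} and \eqref{eq:gain} give
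\[
\log\|Df^{k+1}(z)\|\ge y(z_k)^2\big((c_2-4C_1\eps_m)|T|^{-2}-C_1\big).
\]
Fix $m$ so that the right side is positive. An orbit segment in $O_{\eta_1}\cap\Omega$ splits into such blocks and a remainder of at most $q_{m+1}$ steps. The remainder contributes at least $-C_1q_{m+1}\eta_1^2$ to the logarithm. So for small $\eta_1$ we have $\|Df^n\|\ge1/2$ along every such segment.

Take $\eta<e^{-3}\eta_1$ small and argue by induction on $n$. If the pullbacks of $B(z_n,1)$ lie in $B(z_j,2)$ for $j\ge1$, then by Step 1 the next pullback is univalent and lies in $B(z_0,3)$. All these balls lie in $O_{\eta_1}$, so the derivative bound improves the radius $3$ to $2$.
\end{proof}

Put $\eta'=e^2\eta$. Decrease $\eta$ so that, at $t=0$, the closed Jordan domain $\overline{O_{\eta'}}$ contains no critical point except $c$ and no non-repelling periodic point except $0$. By the classification of Fatou components, at $t=0$,
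\begin{equation}\label{eq:fatou}
\text{every Fatou point eventually enters $\Delta$ or leaves $\overline{O_{\eta'}}$.}
\end{equation}

\subsection{The velocity of orbits}
We now use an infinitesimal pullback argument, in the spirit of \cite{ALM}. With $\dot f=\partial_tf_t$, define on $O_\eta$
\[
Y=\frac{V\circ f-\dot f}{f'}-V .
\]
This field vanishes on $\bD$, where the motion is equivariant. By (Q1) it is continuous at $c$. If $\mu=\db V$, then $\db Y=f^*\mu-\mu$.

Fix a smooth function $0\le\chi\le1$, independent of $t$, supported in $O_\eta$ and equal to $1$ near $\bD$. Define
\begin{equation}\label{eq:Z}
Z_0=0,\qquad Z_{n+1}=\chi\cdot(Y+f^*Z_n),\qquad\text{where }f^*Z=(Z\circ f)/f'.
\end{equation}
By induction, $Z_n$ is continuous, vanishes on $\bD$ and has bounded $\db$-derivative. (Its modulus of continuity is then $O(r\log(1/r))$, which makes $f^*Z_n$ continuous at $c$.) Put $\delta(z)=\dist(z,\bD)$.

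\begin{lem}\label{lem:vel}
There is $C$ such that $|Z_n|\le C\delta$ for all $n$ and all $t$ near $0$.
\end{lem}

\begin{proof}
Let $A=\supp d\chi$, a compact subset of $\Omega$, and put
\[
M_n=\max_{k\le n}\max_A|Y+f^*Z_k|.
\]
Let $\nu(z)$ be the number of $j\ge0$ such that $z_j\in A$ and $z_0,\dots,z_j\in\supp\chi$. The coefficients $\mu_k=\mu+\db Z_k$ satisfy
\[
\mu_{k+1}=(1-\chi)\mu+\chi f^*\mu_k+\db\chi\cdot(Y+f^*Z_k).
\]
Hence $|\db Z_k|\le C(1+M_n\nu)$ for $k\le n$.

Lift $Z_k$ to $\HH$ as a vector field. Since $\delta\gtrsim y^2$, the lift is $O(y\log(1/y))$ near $\R$. The Cauchy--Pompeiu formula, applied to $Z_k(u)(u-\bar\zeta)^{-3}$, gives
\begin{equation}\label{eq:CP}
\|Z_k(\zeta)\|\le\int_\HH|\db Z_k|\,dm_\zeta,\qquad dm_\zeta(u)=\frac{8y^2\,d\mathrm{area}(u)}{\pi|u-\zeta|\,|u-\bar\zeta|^3}.
\end{equation}
The mass of $m_\zeta$ is finite and independent of $\zeta$.

We claim that $\int\nu\,dm_\zeta$ is bounded. Cover $A$ by finitely many disks $B_i$ of hyperbolic diameter less than $1/2$. By \eqref{eq:fatou}, there are disks $B_i'\subset B_i$ and an integer $l$ such that each point of $B_i'$ enters $\Delta$ or leaves $\overline{O_{\eta'}}$ within $l$ steps. We may assume this for all $t$ near $0$.

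By Lemma~\ref{lem:pull}, a visit $z_j\in B_i$ counted by $\nu(z)$ gives a branch $\varphi$ of $f^{-j}$ on $B(z_j,1)$ with $z\in\varphi(B_i)$. The intermediate images lie in $O_{\eta'}\cap\Omega$. For fixed $i$, the sets $\varphi(B_i')$ arising in this way therefore cover each point at most $l+1$ times.

By Koebe's theorem, $\varphi(B_i')$ contains a round disk of radius comparable to $\diam\varphi(B_i)$. The factor $|u-\bar\zeta|$ varies by a bounded ratio on a hyperbolic ball of radius $2$, and the measure $d\mathrm{area}(u)/|u-\zeta|$ is doubling. So $m_\zeta(\varphi(B_i))\le Cm_\zeta(\varphi(B_i'))$ for every lift to $\HH$. Summing over $i$, $\varphi$ and the lifts proves the claim. By \eqref{eq:CP},
\begin{equation}\label{eq:Zbound}
|Z_k|\le C_2(1+M_n)\,\delta\qquad(k\le n).
\end{equation}

It remains to bound $M_n$. Let $t=0$ and $z\in A$. We claim that there is $j\ge1$ such that $z_0,\dots,z_{j-1}\in\Omega\cap\supp\chi$ and
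\begin{equation}\label{eq:exit}
z_j\notin\supp\chi\qquad\text{or}\qquad 2C_2\,\delta(z_j)<|(f^j)'(z)|.
\end{equation}
Otherwise the whole orbit lies in $\Omega\cap\supp\chi$, so $z\in J_f$ by \eqref{eq:fatou}. By Lemma~\ref{lem:pull} and Koebe's theorem, the pullbacks of the balls $B(z_j,1)$ then contain a fixed disk about $z$. The iterates are bounded on that disk, a contradiction.

Condition \eqref{eq:exit} is open in $(t,z)$, so finitely many choices of $j$ serve all $z\in A$ and all $t$ near $0$. Expand \eqref{eq:Z} through $j$ steps and apply \eqref{eq:Zbound} to the last term. This gives $M_n\le C_3+\frac12(1+M_n)$. So $M_n$ is bounded, and the lemma follows from \eqref{eq:Zbound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $D_0$ be a disk about $0$ on which Lemma~\ref{lem:vel} holds. Take $s\in D_0$ as the base point of the motion. Let $z\in K(O)$ for $f_s$, and let $n\ge0$. Let $k$ be the smaller of $n$ and the first time at which the orbit of $z$ enters $\bD$. Put $z_k(t)=H_t(z_k)$. Continue $z_0,\dots,z_{k-1}$ along segments issuing from $s$, so that $f_t(z_j(t))=z_{j+1}(t)$.

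The relative velocities $u_j=\dot z_j-V(z_j)$ satisfy $u_k=0$ and $u_j=Y(z_j)+u_{j+1}/f'(z_j)$. As long as the points stay where $\chi=1$, we thus have $u_j=Z_{k-j}(z_j)$. By Lemma~\ref{lem:vel} and (Q1), the distance $r$ from $z_j(t)$ to $\bD_{f_t}$ satisfies $|\dot r|\le Cr\log(1/r)$. So $\log(1/r)$ changes by a bounded factor.

If $O$ is small, the points $z_j(t)$ with $j<k$ therefore stay where $\chi=1$ and never reach $\bD_{f_t}$. In particular they meet no critical point, and they are holomorphic on $D_0$. Put $H^n_t(z)=z_0(t)$. Then $H_t^n=H_t$ on $\bD$ and $f_t\circ H_t^{n+1}=H_t^n\circ f_s$.

Each $H_t^n$ is injective, by induction on $n$. Indeed, if $H^{n+1}_t(z)=H_t^{n+1}(z')$, then $f_s(z)=f_s(z')$. If the common value is critical, then $z,z'\in\bD$ and so $z=z'$. If not, the implicit function theorem shows that the two functions of $t$ coincide, and again $z=z'$.

Thus $H^n_t$ is a holomorphic motion of $K(O)$. For fixed $t$, (Q1) extends these maps to $\C$ with dilatation independent of $n$. Choose $n_i\to\infty$ so that the limits $h_j=\lim_iH_t^{n_i-j}$ exist for all $j$. They satisfy \eqref{eq:h}, so $f_s\preceq f_t$.
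\end{proof}

\subsection{Consequences of the local model}
Fix $O$ and $h_j$ realizing $f\preceq Q$. Every bounded Fatou component of $Q$ is a preimage of $\Delta_Q$. So \eqref{eq:h} shows that $h_j$ maps $K(O)\cap J_f$ into $J_Q$.

\begin{cor}\label{cor:small}
The set $K(O)\cap J_f$ has zero area. A continuum in $K(O)$ whose iterates all miss $\bD$ is a point.
\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{thm:PZ}. For the second, the image $L$ of the continuum under $h_0$ lies in $J_Q$ and misses each of the connected sets $Q^{-n}(\bD_Q)$. Some $2^n$ equally spaced rays land on that set. Hence the angles of the rays landing on $L$ lie in an arc of length $2^{-n}$, for every $n$. As $J_Q$ is locally connected, $L$ is a point.
\end{proof}

Take a small Jordan neighborhood of $v$ that meets $\partial\Delta$ in a crosscut, and let $D\ni c$ be the component of its preimage. Then $D\setminus f^{-1}(\bD)$ has two components $D_\pm$. Their closures meet only at $c$, and $f$ is injective on each closure. Fix $r$ with $\{|z-c|\le2r\}\subset D$.

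Given $\eps\le r$, call a pair $(z,p)$ \emph{admissible} if:
\begin{itemize}
\item $p\in\partial\Delta$, $z\notin\operatorname{int}K_f$ and $|z-p|\le\eps$;
\item when $|p-c|<r$, both points lie in $\overline{D_+}$ or both lie in $\overline{D_-}$.
\end{itemize}
The admissible pairs form a compact set.

\begin{lem}[Expansivity]\label{lem:exp}
Let $D$, and then $\eps$, be small enough. If $(f^j(z),f^j(p))$ is admissible for all $j\ge0$, then $z=p$.
\end{lem}

\begin{proof}
We first recall the spine of $Q$ (compare \cite{YaZa}). In this paragraph $c,v,c_{-1}$ refer to $Q$, and $[\cdot,\cdot]$ denotes a regulated arc in $K_Q$. Let $\beta$ be the landing point of the zero ray. The arc from $\beta$ to $\bD_Q$ ends at $c$, since otherwise its endpoint would be fixed. So $[\beta,v]=[\beta,c]\cup[c,0]\cup[0,v]$. Let $S$ be the line formed by $Q^{-1}([\beta,v])$ and the rays of angles $0$ and $1/2$. It meets $\partial\Delta_Q$ only at $c$ and $c_{-1}$, and these points are isolated in $S\cap J_Q$. The map $Q$ sends the germ of $S$ at $c_{-1}$ to its germ at $c$. For an orbit in $J_Q\setminus S$, the sides of $S$ that it visits give the binary digits of its external angle.

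Let $\ell\subset K(O)$ be a short arc through the critical point of $f$ that is mapped two-to-one into the radius of $\Delta_f$ ending at the critical value. By \eqref{eq:h}, $h_j(\ell)$ is a fixed neighborhood in $S$ of the critical point of $Q$. If $D$ is small, each connected set $h_j(\overline{D_\pm}\setminus\{c\})$ therefore misses $S$.

The points $z_j'=h_j(f^j(z))$ and $p_j'=h_j(f^j(p))$ form orbits of $Q$ in $J_Q$, which are uniformly close when $\eps$ is small. If they lie on opposite sides of $S$, then at that time or the next they lie on opposite sides near the critical point. Admissibility excludes this. Each of the two orbits meets $S$ at most twice. So from some time on they have the same external angle, and $f^j(z)=f^j(p)$ for large $j$.

Finally, for small $\eps$ the map $f$ does not identify two distinct points of an admissible pair. Hence $z=p$.
\end{proof}

\section{Siegel puzzle partition}\label{sec:puzzle}

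From now on $\Delta$ is simple and $J_f$ is connected. Let $G$ be the Green function of $K_f$, and let $R_\alpha(s)$ be the point of potential $s$ on the external ray $R_\alpha$.

\begin{thm}[Rays at the Siegel boundary]\label{thm:rays}
The angles of the rays landing on $\partial\Delta$ form a closed set $\Theta$, and these rays land uniformly. Exactly two of them land at each $c_{-k}$, $k\ge0$, and exactly one lands at every other point of $\partial\Delta$.

Let the \emph{wake} $W_k$ be the open sector bounded by the two rays at $c_{-k}$ that does not contain $\Delta$. Then the complement of $X=\bD\cup\bigcup_{\alpha\in\Theta}R_\alpha$ is the union of the wakes, and
\begin{equation}\label{eq:wakes}
\diam\big(W_k\cap\{G\le s\}\big)\to0\qquad\text{as }k\to\infty,\ s\to0.
\end{equation}
\end{thm}

\begin{proof}
\emph{Construction of the rays.} By compactness, Lemma~\ref{lem:exp} has the following finite form.
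\begin{itemize}
\item[($*$)] For each $\delta>0$ there are $N$ and $\kappa>0$ with this property. If the pairs $(z^j,p^j)$, $0\le j\le N$, are admissible, $p^{j+1}=f(p^j)$ and $|z^{j+1}-f(z^j)|\le\kappa$, then $|z^0-p^0|<\delta$.
\end{itemize}
For $p\in\partial\Delta$, choose an inverse branch of $f$ on the points of $\Omega$ near $f(p)$ as follows. If $|p-c|<r$, take the branch into a component $D_\pm$ whose closure contains $p$. Otherwise take the local inverse at $p$. These branches are equicontinuous. Fix $\delta<\eps$ so that they send points within $\delta$ of $f(p)$ to points within $\eps/2$ of $p$. Take $N$ and $\kappa$ from ($*$).

The arcs $R_\alpha[s/d,ds]$ have constant hyperbolic length in $\C\setminus K_f$. So their diameters tend to $0$ with $s$, uniformly in $\alpha$. Let $p_0=v,p_1,p_2,\dots$ be the backward orbit on $\partial\Delta$, and take a point $R_{\alpha_0}(s)$ very close to $p_0$. We construct angles with $d\alpha_{n+1}=\alpha_n$ such that each point of
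\[
\gamma_n=R_{\alpha_n}[s/d^n,s]
\]
lies within $\delta$ of $p_n$ and forms an admissible pair with it.

Given $\gamma_n$, lift it by the branch chosen for $p_{n+1}$. This defines $\alpha_{n+1}$. The arc $\gamma_{n+1}$ is this lift together with a segment of diameter less than $\eps/2$. It is connected and avoids $f^{-1}(\bD)$, so all its points form admissible pairs with $p_{n+1}$. Each point of $\gamma_{j+1}$ is mapped within $\kappa$ of $\gamma_j$. If $n+1\ge N$, then ($*$) puts $\gamma_{n+1}$ within $\delta$ of $p_{n+1}$. For the first $N$ steps the same holds by continuity, provided the starting point is close enough to $p_0$.

A point of $\gamma_n$ of potential at most $s/d^{N'}$ has a true admissible orbit of length $N'$. By ($*$), $|R_{\alpha_n}(\sigma)-p_n|$ is therefore bounded, for $s/d^n\le\sigma\le s$, by a function of $\sigma$ that tends to $0$. Let $\Theta_0$ be the set of limit points of $(\alpha_n)$. It is closed and invariant, and its rays land uniformly on $\partial\Delta$. The landing map $\pi\colon\Theta_0\to\partial\Delta$ is continuous and equivariant. It is onto, since $f|_{\partial\Delta}$ is minimal.

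\emph{Counting the rays.} Suppose two rays land at a point $p\in\partial\Delta$ whose orbit avoids $c$. Their images remain distinct, and they bound pairwise disjoint sectors at the points $f^n(p)$. So the distance between their angles is positive and tends to $0$. This is impossible under multiplication by $d$. Hence exactly one ray lands at such a point, and in particular at $v$. Since $f^{k+1}$ has local degree $2$ at $c_{-k}$, exactly two rays land there, and $W_k$ contains a preimage of $\Delta$.

\emph{The complement.} For $\alpha,\beta\in\Theta_0$, consider the sector of $\Omega$ between $R_\alpha$ and $R_\beta$. Since $\pi$ is onto, the sector meets $\partial\Delta$ along $\pi([\alpha,\beta]\cap\Theta_0)$. If $[\alpha,\beta]$ shrinks to a point, then by uniform landing the bounded parts of the sector converge to a closed ray. Thus every point of $\Omega$ off the rays of $\Theta_0$ lies in the sector of a gap of $\Theta_0$. The two rays of a gap land together, so its sector is a wake. Every wake arises in this way, because it contains points of $K_f$. Hence $\Theta=\Theta_0$.

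Finally, $W_k\cap\{G\le s\}$ is bounded by two ray tails and an equipotential arc whose angular length tends to $0$ with $k$. This gives \eqref{eq:wakes}.
\end{proof}

The set $\cZ_0=X\cup\{G\ge1\}$ is closed and forward invariant. The \emph{puzzle of depth $n$} is $\cZ_n=f^{-n}(\cZ_0)$, and the \emph{puzzle pieces} of depth $n$ are the components of its complement. They are Jordan domains, being polynomial pullbacks of truncated wakes. Two pieces are nested or disjoint. There are infinitely many of each depth, but pulling back \eqref{eq:wakes} gives:
\begin{itemize}
\item[(P)] For all $n$ and $\eps>0$ there is $s>0$ such that all but finitely many pieces $P$ of depth $n$ satisfy $\diam(P\cap\{G\le s\})<\eps$.
\end{itemize}
The closed wakes are pairwise disjoint. They miss the closed ray at $v$, which equals $f^{k+1}(\partial W_k)$. Hence
\begin{equation}\label{eq:inside}
\text{each piece of depth $k+1$ in $W_k$ has its closure in $W_k$.}
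\end{equation}

Call a piece $P$ of depth $n\ge1$ \emph{strict} if $\overline P\cap\cZ_{n-1}=\emptyset$. It is then compactly contained in its \emph{parent} $P^+$, the piece of depth $n-1$ containing it. Pullbacks of strict pieces are strict.

\begin{lem}\label{lem:strict}
Every nest $P_0\supset P_1\supset\cdots$, with $P_n$ of depth $n$, contains infinitely many strict pieces.
\end{lem}

\begin{proof}
Let $f^n(P_n)\subset W_{k_n}$. If $P_{n+1}$ is not strict, then $\overline{W}_{k_{n+1}}$ meets $f(\partial W_{k_n})$. This forces $k_{n+1}=k_n-1$, which cannot hold for all large $n$.
\end{proof}

Put $K^\star=K_f\setminus\bigcup_nf^{-n}(\bD)$ and $\Crit^\star=\Crit(f)\cap K^\star$. A point $z\in K^\star$ lies in a piece $P_n(z)$ of each depth, and its \emph{fiber} is $\fib(z)=\bigcap_nP_n(z)$. By Lemma~\ref{lem:strict}, fibers are continua in $K^\star$, and the intersection of any nest is a fiber.

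\section{Extracting a dynamically natural box mapping}\label{sec:extract}

From now on $f$ is also weakly atomic.

\begin{lem}\label{lem:nonren}
No periodic fiber contains a critical point. All cycles other than $0$ are repelling, and hence $K^\star\subset J_f$.
\end{lem}

\begin{proof}
Let $\fib(z)$ have period $p$. Choose $n$ so that all critical points of $f^p$ in $P_n(z)$ lie in the fiber. Choose a multiple $m$ of $p$ with $P_{n+m}(z)\Subset P_n(z)$. If the fiber contained a critical point, $f^m\colon P_{n+m}(z)\to P_n(z)$ would be a polynomial-like restriction of the excluded kind. So no fiber in the cycle contains one, this map is conformal, and its fixed point is repelling. Every periodic point other than $0$ lies in a periodic fiber.
\end{proof}

Call $z\in K^\star$ \emph{conical} if there are a piece $P$, a compact set $L\subset P$ and infinitely many $n$ such that $f^n(\fib(z))\subset L$ and $f^n$ has uniformly bounded degree on the pullback of $P$ around $z$.

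\begin{lem}\label{lem:conical}
Conical points have trivial fibers and form a set of zero area.
\end{lem}

\begin{proof}
This is the standard argument. We may take $L$ to be a closed Jordan domain that also contains a disk in the Fatou set. The pullbacks of $P\setminus L$ surround $\fib(z)$ with moduli bounded below, while the pullbacks of $P$ decrease to $\fib(z)$. So the fiber is a point. By the Koebe theorem for maps of bounded degree, the pullbacks of the Fatou disk fill a definite part of arbitrarily small disks about $z$. Thus $z$ is not a density point of $J_f$.
\end{proof}

Choose $N$ so large that the critical points outside $\Crit^\star$ lie in $\cZ_N$. Require also, for $\omega,\omega'\in\Crit^\star$, that if the orbit of $\omega$ meets $P_N(\omega')$, then it meets every $P_n(\omega')$.

\begin{thm}[Siegel box mapping]\label{thm:extract}
There is a finite union $\V\supset\Crit^\star$ of strict pieces of depths greater than $N$ whose first return map $F\colon\U\to\V$ is a non-renormalizable dynamically natural box mapping. Its puzzle pieces are puzzle pieces of $f$.
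\end{thm}

If $\Crit^\star$ is empty, we take $\V=\emptyset$. In all cases let $N'$ exceed $N$ and the depths of the components of $\V$. Then
\begin{equation}\label{eq:noncrit}
\text{a piece of depth at least $N'$ containing a critical point lies in $\V$.}
\end{equation}

\begin{proof}
Choose points $\omega_1,\omega_2,\ldots\in\Crit^\star$ and strict pieces $B_i\ni\omega_i$ of depths $N<n_1<n_2<\cdots$, so that the orbit of $\omega_i$ avoids $B_1,\dots,B_{i-1}$. Stop when the orbit of every point of $\Crit^\star$ meets $\cB=\bigcup B_i$. We claim that
\begin{equation}\label{eq:nice}
f^j(\partial B_i)\cap\overline{B_l}=\emptyset\qquad\text{unless $j=0$ and $i=l$.}
\end{equation}
For $l\ge i$ this holds because $f^j(\partial B_i)\subset\cZ_{n_l-1}$. If it failed for some $l<i$, then $f^j(B_i)$ would be a piece of depth at least $n_l$ inside $P_N(\omega_l)$. The orbit of $\omega_i$ would then meet $B_l$, a contradiction.

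Distinct pullbacks of the $B_i$ have disjoint boundaries. Indeed, suppose two boundaries share a point. By \eqref{eq:nice}, both pullbacks are mapped onto the same $B_i$ by the same iterate. That iterate is locally injective at the common point, because $\partial B_i\subset\cZ_{n_i}\setminus\cZ_N$ misses all critical orbits. So the pullbacks coincide.

Let $\V$ be the union of $\cB$ with those first landing domains to $\cB$ that meet $\Crit^\star$. Each added domain is a component of $\U$. The components of $\U$ in $B_i$ are compactly contained in $B_i$ and have disjoint closures. Also $\Crit(F)\subset\Crit^\star$. So $F$ is a box mapping, and it is non-renormalizable by Lemma~\ref{lem:nonren}.

Let $U\subset B_i$ be a component of $\U$, with $F=f^k$ on $U$. Then $U^+\subset B_i$. For $0<j<k$ the piece $f^j(U^+)$ is not contained in $\V$. By \eqref{eq:noncrit}, the degree of $f^k\colon U^+\to F(U)^+$ is bounded independently of $U$. Since $F(U)\Subset F(U)^+$, the modulus of $B_i\setminus\overline U$ is bounded below. Every orbit in $K_F$ visits $\cB$ infinitely often, so (N2) holds.

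If $z$ is as in (N1), then $F^n$ has bounded degree on the $F$-piece of depth $n$ around $z$. Whenever $F^n(z)\in U\subset\cB$, compose with $f^k\colon U^+\to F(U)^+$. This shows that $z$ is conical. Now (N1) follows from Lemma~\ref{lem:conical}.
\end{proof}

\section{Proof of Main Theorem (A), (B)}\label{sec:AB}

\begin{lem}\label{lem:usc}
Let points $z_j\in K^\star$ converge to $w$. If $w\in\partial\Delta$, then $\diam\fib(z_j)\to0$. If $w\in W_k$, then for large $j$ the fibers lie in a fixed compact subset of $W_k$.
\end{lem}

\begin{proof}
Passing to subsequences, we may assume one of three things. The $z_j$ lie in distinct wakes, or in distinct pieces of depth $l+1$ of one wake $W_l$, or in a single such piece. In the first two cases the diameters tend to $0$ by (P). In the third, \eqref{eq:inside} applies and $w\in W_l$.
\end{proof}

\begin{proof}[Proof of {\rm (A)} and {\rm (B)}]
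We divide the points $z\in K^\star$ into three classes.

\emph{The orbit visits $\V$ infinitely often.} Then it lands in $K_F$, and $\fib(z)$ is trivial by Theorem~\ref{thm:box}(i).

\emph{The orbit accumulates only on $\partial\Delta$.} By Lemma~\ref{lem:usc}, some iterate of $\fib(z)$ lies in $K(O)$. By Corollary~\ref{cor:small} the fiber is trivial, and these points form a null set.

\emph{Neither holds.} Replacing $z$ by an iterate, assume that its orbit avoids $\V$. By \eqref{eq:noncrit}, $f^n$ has bounded degree on $P_n(z)$. The orbit accumulates at a point of some wake, so $z$ is conical by Lemma~\ref{lem:usc}. By Lemma~\ref{lem:conical} the fiber is trivial, and these points form a null set.

Thus all fibers are trivial. Suppose there were pieces of arbitrarily large depth and of diameter at least $\eps$. By (P), for each $n$ the sufficiently deep ones lie in finitely many pieces of depth $n$. K\"onig's lemma would then give a nest whose intersection has diameter at least $\eps$, a contradiction. So the pieces shrink uniformly.

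The tail $R_\alpha(0,d^{-n})$ of a ray lies either in a piece of depth $n$ or in $f^{-n}(X)$. For fixed $n$, the rays of the second kind land uniformly. Hence $R_\alpha(s)$ converges uniformly in $\alpha$ as $s\to0$. By Carath\'eodory's theorem, $J_f$ is locally connected. This proves (A).

By Corollary~\ref{cor:small}, $\partial\Delta$ has zero area, and therefore so does $J_f\setminus K^\star$. Thus almost every point of $J_f$ lands in $K_F$. An invariant line field on $J_f$ would give one for $F$ on $K_F$. Every piece meets the basin of infinity, so Theorem~\ref{thm:box}(ii) excludes this. This proves (B).
\end{proof}

\section{Proof of Main Theorem (C)}\label{sec:C}

Let $f$ and $\tf$ be as in the Main Theorem. Objects belonging to $\tf$ carry a tilde.

\begin{defn}[Combinatorial equivalence]\label{def:comb}
The maps $f$ and $\tf$ are \emph{combinatorially equivalent} if they have the same degree and rotation number, and the following holds for some choice of B\"ottcher coordinates. For each $n$ there is a homeomorphism $\tau_n$ of $\C$ that maps $\cZ_n$ onto $\tilde\cZ_n$, conjugates $f$ to $\tf$ on $\cZ_n$, preserves the B\"ottcher coordinate on $\cZ_n\setminus K_f$, and is conformal on $\Delta$.
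\end{defn}

\begin{lem}[Topological rigidity]\label{lem:top}
Combinatorially equivalent maps are conjugate by a homeomorphism $\tau$ of $\C$ that is conformal on the Fatou set.
\end{lem}

\begin{proof}
For $m\ge n$, the maps $\tau_m$ and $\tau_n$ agree on $\cZ_n\setminus K_f$. By Theorem~\ref{thm:rays} and continuity, they agree on $f^{-n}(\partial\Delta)$. By the maximum principle, they agree on $f^{-n}(\Delta)$. So they send each piece of depth $n$ to the same piece. By (A), the $\tau_n$ and their inverses converge uniformly. The limit is a conjugacy, and it is conformal on the interior of each $\cZ_n$. These interiors exhaust the Fatou set.
\end{proof}

It remains to prove that $\tau$ is quasiconformal. Call a closed set \emph{extendable} if $\tau$ agrees on it with a quasiconformal homeomorphism of $\C$. By Corollary~\ref{cor:qc}, $\bD$ is extendable; let $h^*$ be an extension.

\subsection{An invariant graph}
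We use a fixed bubble ray, as in \cite{Pe1,Y}. Let $\sigma_0$ be the geodesic of $\Delta$ from $v$ to $c$. Let $\sigma_1$ be its lift that starts at $c$ and enters $W_0$. Inductively, let $\sigma_{n+1}$ be a lift of $\sigma_n$ that starts at the endpoint $e_n$ of $\sigma_n$. Here $e_0=c$ and $f^n(e_n)=c$.

The points $e_n$ are distinct, and the open arcs $\sigma_n$ lie in distinct Fatou components. So $\gamma=\bigcup_{n\ge1}\sigma_n$ is a simple curve, with $\gamma\setminus\{c\}\subset W_0$. Its part beyond $e_n$ is mapped into $W_0$ by $f^n$, so it lies in a piece of depth $n$. By (A), $\gamma$ converges to a fixed point $\beta\in W_0$, which is repelling by Lemma~\ref{lem:nonren}.

Let $\Gamma$ be the union of $\bD$, $\overline\gamma$, the finitely many rays landing at $\beta$, and $\{G\ge1\}$. It is closed, connected and forward invariant. Put $\Gamma_n=f^{-n}(\Gamma)$. The finitely many components of $\C\setminus\Gamma_n$ are simply connected; we call them \emph{cells} of depth $n$.

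\begin{lem}\label{lem:cells}
If $z\notin\bigcup_n\Gamma_n$, then the cells containing $z$ shrink to $z$.
\end{lem}

\begin{proof}
We have $z\in K^\star$, and the closures of these cells intersect in a continuum $L\subset K_f$. Suppose $L\ne\{z\}$. By (A), $L$ meets the boundary of some $P_n(z)$. So some iterate $L'$ of $L$ is a nontrivial continuum that contains $v$ and lies in the closure of a cell of every depth.

Lifting $\overline\gamma$ and a ray at $\beta$ gives curves $S_k\subset\Gamma_k$ from $c_{-k}$ to $\infty$ through $W_k$. Take $c_{-k}$ and $c_{-l}$ close to $v$, one on each side. Then $L'$ lies between $S_k$ and $S_l$. So it lies in the union of a short arc of $\partial\Delta$ with the sets $K_f\cap W_j$ attached to that arc. By \eqref{eq:wakes} this union is arbitrarily small, a contradiction.
\end{proof}

\begin{lem}\label{lem:graph}
For each $n$, the map $\tau$ is isotopic relative to $\Gamma_n$ to a quasiconformal homeomorphism $\phi_n$ of $\C$.
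\end{lem}

\begin{proof}
Near each point of $\Gamma\setminus\{\beta\}$, the map $\tau|_\Gamma$ agrees with a local quasiconformal map. At Fatou points we use $\tau$ itself, and on $\partial\Delta\setminus\{c\}$ we use $h^*$. At $e_j$ we lift the germ of $h^*$ at $v$ by $f^{j+1}$ and $\tf^{j+1}$, which have equal local degrees. Choose the lift that agrees with $\tau$ on one local preimage of $\bD$. It preserves their cyclic order, so it agrees with $\tau$ on all of them.

At $\beta$, let $q$ be the period of the rays, and form the quotient torus of a punctured neighborhood by $f^q$. The projections of $\gamma$ and of the rays cut it into annuli. By the preceding paragraph and (Q3), the map induced by $\tau$ on each annulus is isotopic, relative to the boundary, to a quasiconformal map. These maps lift to quasiconformal maps on the sectors at $\beta$, with the boundary values of $\tau$.

Now (Q3) applies to each cell of depth $0$. It gives a homeomorphism $\phi$ that is quasiconformal off $\Gamma$ and isotopic to $\tau$ relative to $\Gamma$ and the critical values of $f^n$. Analytic arcs and countable closed sets are removable, so $\phi$ is quasiconformal off $\bD$. By (Q2), applied with $h^*$, it is quasiconformal on $\C$. Lifting the isotopy by $f^n$ and $\tf^n$ gives $\phi_n$.
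\end{proof}

\subsection{The quasiconformal conjugacy}
The next statement is a version of the Spreading Principle of \cite{KSS}.

\begin{prop}\label{prop:spread}
The set $\Lambda$ of points whose orbits never meet $\V$ is extendable.
\end{prop}

\begin{proof}
The set $\Lambda$ is closed and forward invariant. Each critical point lies in $\V$ or in some $\Gamma_n$. By Lemma~\ref{lem:cells}, there is $m$ such that no cell of depth $m$ meeting $\Lambda$ contains a critical point. For $n\ge m$, the iterate $f^{n-m}$ then maps each cell of depth $n$ meeting $\Lambda$ conformally onto a cell of depth $m$.

Put $\Phi_m=\phi_{m+1}$. Obtain $\Phi_{n+1}$ from $\Phi_n$ by replacing it, on each cell of depth $n$ meeting $\Lambda$, with the conformal pullback of $\phi_{m+1}$. By induction, $\Phi_n=\tau$ on $\Lambda\cap\Gamma_n$ and on the boundaries of these cells. So each $\Phi_n$ is a homeomorphism. By (Q2), its dilatation is at most that of $\phi_{m+1}$.

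A subsequential limit is quasiconformal and agrees with $\tau$ on $\Lambda\cap\bigcup_n\Gamma_n$. It agrees with $\tau$ on the rest of $\Lambda$ by Lemma~\ref{lem:cells}, applied to $\tf$.
\end{proof}

\begin{proof}[Proof of {\rm (C)}]
We show that the conjugacy $\tau$ of Lemma~\ref{lem:top} is quasiconformal. If $\V=\emptyset$, this is Proposition~\ref{prop:spread}. Otherwise let $\Phi$ be the extension given by that proposition. The map $\tilde F=\tau\circ F\circ\tau^{-1}$ is a box mapping for $\tf$ of the kind built in Theorem~\ref{thm:extract}.

The components of $\C\setminus\Lambda$ are puzzle pieces, finitely many of each depth, so their diameters tend to $0$. Modify $\Phi$ in the finitely many that contain critical values, and use the Alexander trick in the others. We may then assume that $\Phi$ is isotopic to $\tau$ relative to $\Lambda$ and the critical values. Its lift $H$ under $f$ and $\tf$ is quasiconformal. It agrees with $\tau$ on $\Crit(f)$ and on $f^{-1}(\Lambda)\supset\overline\V\setminus\U$. By Theorem~\ref{thm:box}(iii), there is a quasiconformal conjugacy $\Psi$ from $F$ to $\tilde F$ that equals $\tau$ on $\V\setminus\U$.

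We check that $\Psi=\tau$ on $\cB$. The map $\xi=\tau^{-1}\circ\Psi$ commutes with the first return map $F_\cB$ to $\cB$, and it is the identity on $\cB\setminus\U$. Let $P$ be a component of $F_\cB^{-n}(\cB)$, and suppose inductively that $\xi$ is the identity on $\partial P$. On $S=\overline P\setminus F_\cB^{-n-1}(\cB)$ we have $F_\cB^n\circ\xi=F_\cB^n$. So, away from finitely many critical points, the fixed set of $\xi$ is open and closed in $S$.

The set $S$ is a closed disk minus a null sequence of interior Jordan domains with disjoint closures. No finite set disconnects it. Hence $\xi$ is the identity on $S$, and the induction continues. Thus $\xi$ is the identity on the dense set $\cB\setminus K_F$, and so on $\cB$.

It follows that $\tau$ is quasiconformal on $\cB$, and hence on an iterate $f^n(\cB)$ that contains $J_f$. It is conformal on the Fatou set, so it is quasiconformal on $\C$. Its Beltrami coefficient is invariant and supported on $J_f$, so it vanishes by (B). Therefore $\tau$ is affine.
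\end{proof}

\end{document}
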